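\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{\alpha}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The Stefan Problem with a Different Anomalous Diffusion in Each Phase: Continuity and Jumps of the Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
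\maketitle

\begin{abstract}
We consider Stefan problems with finitely many phases, each of which conducts heat through its own measurable kernel, of its own order in $(0,2)$. In dimension $n\ge2$ we determine exactly when the temperature must be continuous: it can jump across a phase if and only if that phase lies between two phases of strictly higher order. Across any other phase, every bounded weak solution has a logarithmic modulus of continuity. In particular, the temperature in the two-phase problem is continuous in every dimension, with no relation between the two orders, while with three phases a smooth solution can become discontinuous in finite time.
\end{abstract}

\section{Introduction}\label{intr}

This paper concerns phase transitions in which every phase has its own law of anomalous diffusion. The basic example is
\begin{equation}\label{two}
\partial_t\beta(u)\ni L_+u^+-L_-u^-\qquad\text{in } Q:=\Omega\times(0,T),\quad \Omega\subset\R^n,
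\end{equation}
where $\beta(u)=c_+u^+-c_-u^-+\sign u$ is the Stefan graph, $c_\pm>0$, and $L_+$, $L_-$ are unrelated non-local operators.

To allow any number of phases we take the enthalpy $h$ as the unknown. Points $a_0<a_1<\dots<a_N$ divide its range into intervals $I_i=[a_{i-1},a_i]$, and we set
$$\ph_i(s):=\min\{\max\{s,a_{i-1}\},a_i\}.$$
The intervals with index in a set $\cP$ are the \emph{phases}. The others, if any, represent latent heat. Up to a constant, the temperature is $u=\sum_{i\in\cP}\ph_i(h)/c_i$, with specific heats $c_i>0$. The equation is
\begin{equation}\label{eq}
\partial_th=\sum_{i\in\cP}L_i\ph_i(h)\quad\text{in }Q,\qquad L_iw(x,t)=\int_{\R^n}\big(w(y,t)-w(x,t)\big)K_i(x,y,t)\,dy.
\end{equation}
Each $K_i$ is measurable, symmetric in $x$ and $y$, and of some order $\alpha_i\in(0,2)$:
\begin{equation}\label{ker}
\frac{\one_{\{|x-y|\le2\}}}{\Lambda\,|x-y|^{n+\alpha_i}}\le K_i(x,y,t)\le\frac{\Lambda}{|x-y|^{n+\alpha_i}}.
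\end{equation}
Problem \eqref{two} is the case $N=3$, $\cP=\{1,3\}$.

We call a phase $j$ a \emph{valley} if there are phases $i<j<k$ with $\alpha_i>\alpha_j$ and $\alpha_k>\alpha_j$. Our results show that valleys are exactly the obstruction to continuity.
\begin{itemize}
\item If $j$ is not a valley, then $\ph_j(h)$ is continuous, with modulus $C|\log r|^{-\gamma}$, for every bounded weak solution (Theorem \ref{main}). Two phases never form a valley, so the temperature in \eqref{two} is continuous for all pairs of orders.
\item If $j$ is a valley and $n>\alpha_j$, then for suitable kernels a smooth solution develops, in finite time, a jump across the whole of $I_j$, and the jump persists (Theorem \ref{counter}).
\end{itemize}
Thus for $n\ge2$ continuity holds for all kernels precisely when the orders, listed by increasing temperature, are unimodal. We do not settle the case of a valley with $n=1$ and $\alpha_j\ge1$, and we do not try to optimize $\gamma$.

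The difficulty is that the equation has no natural time scale. In a small cylinder adapted to a slow phase (one of low order), the operator of a faster phase has an arbitrarily large coefficient. In a cylinder adapted to the fast phase, the slow operator degenerates. We get around this by reducing the oscillation of the enthalpy instead of that of the temperature. The principal estimate, Lemma \ref{mlemma}, lowers the maximum of $h$ by the heat that is sent to colder points. It puts no bound on the conductivity of the hottest phase present, and asks only that the \emph{time integral} of its tail be small. The same estimate raises the minimum. If the faster phases all lie on the cold side, then either their tail is small and the minimum rises, or it is large, and then it cools the hottest points and the maximum falls. In a valley both tails can be large and can cancel.

Weak solutions are defined in \S\ref{prel} and constructed in \S\ref{exist}. The principal estimate is proved in \S\ref{prest}, the alternative just described in \S\ref{decay}, and continuity in \S\ref{cont}. Discontinuous solutions are built in \S\ref{disc}. The Appendix derives the energy inequality from the weak formulation.

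For second order diffusion, continuity in the two-phase problem goes back to Caffarelli and Evans \cite{CE} and DiBenedetto \cite{DB}; see Gianazza and Liao \cite{GL} for several phases. There the conductivities may differ from phase to phase, but they are comparable at all scales. The fractional problem was studied in \cite{AC} and \cite{TEV}. Our starting point is the theorem of Athanasopoulos, Caffarelli and Milakis \cite{ACM}, who proved continuity for \eqref{two} with $L_+=L_-$ by estimating regularized problems. Kim, Lee and Prasad \cite{KLP} obtained a logarithmic modulus for one operator of fractional $p$-Laplace type; see also \cite{Li} for recent work on continuity in non-local nonlinear diffusion. Operators of different orders meet across a fixed interface in \cite{Kr}, and in the two membranes problem in \cite{CDS}. We know of no earlier regularity result for a Stefan problem whose order changes with the phase. The porous medium nonlinearities of \cite{ACM} are not treated here.

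Several tools are borrowed. The favorable interaction between the two sides of a level set was exploited by Caffarelli, Chan and Vasseur \cite{CCV}. Absorbing a tail that is only integrable in time into a moving level is an idea of Kassmann and Weidner \cite{KW}; see also \cite{Liao}. The Appendix uses the time regularization of Alt and Luckhaus \cite{AL}, and is close in spirit to the entropy theory of \cite{Ca,CJ,AAO}.

\section{Preliminaries}\label{prel}

For a function $f$ of $x$ we write $\delta f=f(x)-f(y)$ and $\bar f=\frac12(f(x)+f(y))$, so that $\delta(fg)=\bar f\,\delta g+\bar g\,\delta f$. We set
$$D_i^U(f,g):=\frac12\int_U\int_U\delta f\,\delta g\,K_i\,dx\,dy,\qquad D_i:=D_i^{\R^n}.$$
For $i\notin\cP$ we put $K_i=0$ and $\alpha_i=0$.

A \emph{bounded weak solution} of \eqref{eq} is a measurable function $h:\R^n\times(0,T)\to[a_0,a_N]$ such that $\ph_i(h)\in L^2(0,T;H^{\alpha_i/2}_{\rm loc}(\Omega))$ for $i\in\cP$ and
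\begin{equation}\label{weak}
\iint h\,\zeta_t\,dx\,dt=\sum_i\int D_i(\ph_i(h),\zeta)\,dt\qquad\text{for all }\zeta\in C_c^\infty(Q).
\end{equation}
We assume no time derivative and no approximation scheme. The function $-h$ solves a problem of the same type, with the intervals in reverse order. Dividing $h$ by a constant, we assume from now on that $a_N-a_0=1$.

We shall often use that
\begin{equation}\label{disj}
D_i(-w,\psi)=\iint\psi(x)\,w(y)\,K_i\,dy\,dx\qquad\text{if } w\ge0,\ \psi\ge0,\ w\psi\equiv0.
\end{equation}
If $g$ is bounded and nondecreasing, and $\zeta\ge0$ is Lipschitz with compact support in $Q$, then
\begin{equation}\label{split}
\delta\ph_i(h)\,\delta(g(h)\zeta)=\bar\zeta\,\delta\ph_i(h)\,\delta g(h)+\overline{g(h)}\,\delta\ph_i(h)\,\delta\zeta.
\end{equation}
The first term is nonnegative. The second is dominated by $\|g\|_\infty|\delta\ph_i(h)||\delta\zeta|$, which is integrable against $K_i$. Hence $\int D_i(\ph_i(h),g(h)\zeta)\,dt$ is defined in $(-\infty,\infty]$, and Fatou's lemma applies to it.

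A truncation of $h$ inside a slow phase need not belong to the energy space of a fast one, so it is not an admissible test function. The energy inequality holds nevertheless, as we prove in the Appendix.

\begin{lemma}\label{energy}
Let $h$ be a bounded weak solution, let $k(t)$ be Lipschitz, and let $\chi(x)\ge0$ be Lipschitz with compact support in $\Omega$. Then $v=(h-k(t))^+$ satisfies, in the sense of distributions,
$$\frac12\frac{d}{dt}\int v^2\chi\,dx+k'(t)\int v\chi\,dx+\sum_iD_i(\ph_i(h),v\chi)\le0.$$
\end{lemma}

\noindent\textbf{Notation.} We put $\ell:=\min_i|I_i|$ and $\ua:=\min_{i\in\cP}\alpha_i$. Cylinders are
$$Q_R:=B_R\times(-R,0),\qquad Q_R^\alpha:=B_R\times(-R^\alpha,0),\qquad Q_R(x_0,t_0):=(x_0,t_0)+Q_R,$$
and we translate coordinates freely. Suprema, oscillations and pointwise bounds are understood up to null sets. A constant is \emph{universal} if it depends only on $n$, $\Lambda$, $N$, $\ell$ and the orders. The letters $c$ and $C$ denote positive universal constants.

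\section{Existence of weak solutions}\label{exist}

Our estimates apply to all bounded weak solutions. We check briefly that the initial-boundary value problem has one.

\begin{prop}
Let $\Omega$ be bounded and open, let $h_0:\Omega\to[a_0,a_N]$ be measurable, and let $h_*\in[a_0,a_N]$. There is a bounded weak solution with $h=h_*$ outside $\Omega$ and $h(\cdot,t)\rightharpoonup h_0$ as $t\to0$.
\end{prop}

\begin{proof}
Replace $K_i$ by $K_i^\eps=K_i\one_{\{|x-y|>\eps\}}$. The right side of \eqref{eq} is then Lipschitz on $L^\infty$, and Picard iteration gives a solution $h^\eps$. It stays in $[a_0,a_N]$, because the right side is nonpositive where $h^\eps\ge a_N$ and nonnegative where $h^\eps\le a_0$. Multiply the equation by $h^\eps-h_*$ and use $\delta\ph_i(h^\eps)\,\delta h^\eps\ge(\delta\ph_i(h^\eps))^2$. This shows that $\delta\ph_i(h^\eps)\sqrt{K_i^\eps}$ is bounded in $L^2$. Along a sequence, $h^\eps\rightharpoonup h$ and $\ph_i(h^\eps)\rightharpoonup w_i$ weakly-$*$.

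Let $\varrho_s$ be an even mollifier supported in $\{s/2<|x|<s\}$, with $2\eps<s<1$. The energy bound gives $\|\ph_i(h^\eps)-\varrho_s*\ph_i(h^\eps)\|_{L^2}^2=O(s^{\alpha_i})$ for $i\in\cP$, uniformly in $\eps$. With the equation, it also shows that $t\mapsto\int h^\eps\zeta\,dx$ is equicontinuous for each $\zeta\in C_c^\infty(\Omega)$. So for $\zeta\in C_c^\infty(Q)$ the functions $\varrho_s*(h^\eps\zeta)$ converge strongly, and it follows that $h^\eps\ph_i(h^\eps)\rightharpoonup hw_i$ in $Q$.

By monotonicity, $(w_i-\ph_i(k))(h-k)\ge0$ for all $k\in\R$, and hence $w_i=\ph_i(h)$ (Minty's argument). Therefore $\delta\ph_i(h^\eps)\sqrt{K_i^\eps}\rightharpoonup\delta\ph_i(h)\sqrt{K_i}$ in $L^2$, and \eqref{weak} follows. The initial condition follows from the equicontinuity.
\end{proof}

\section{Principal estimate}\label{prest}

Given a radius $r\le\frac12$, a level $M$ and a depth $d>0$, we define
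\begin{align*}
\cT(t)&:=\sum_{i\in\cP}\int_{\R^n}\frac{\big(\ph_i(h(y,t))-\ph_i(M-d)\big)^+}{(r+|y|)^{n+\alpha_i}}\,dy,\\
\cS(t)&:=\frac1\Lambda\sum_{i\in\cP}\int_{B_1}\frac{\big(\ph_i(M-d)-\ph_i(h(y,t))\big)^+}{(r+|y|)^{n+\alpha_i}}\,dy.
\end{align*}
The \emph{tail} $\cT$ measures the heat that the hottest points of $B_r$ can receive. The \emph{sink} $\cS$ measures the heat that they must lose. Both are bounded functions of $t$.

\begin{lemma}\label{mlemma}
There is a universal $\eps_0\in(0,1)$ with the following property. Let $h$ be a bounded weak solution with $h\le M$ in $B_{2r}\times(t_1,t_2)\subset Q$. Let $a_{s-1}<M\le a_s$ and $0<d\le\min\{\ell,M-a_0\}$. Assume that
\begin{itemize}
\item[(a)] $\int_{t_1}^{t_2}\cT\,dt\le\eps_0d$;
\item[(b)] if $M-d<a_{s-1}$ and $s-1\in\cP$, then $t_2-t_1\le\eps_0r^{\alpha_{s-1}}$.
\end{itemize}
Then
$$h(x,t)\le M+\frac d2-\min\Big\{d,\int_{t_1}^t\cS\Big\}\qquad\text{in }B_{r/2}\times(t_1,t_2).$$
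\end{lemma}

It is essential that no relation between $t_2-t_1$ and $r^{\alpha_s}$ is required.

\begin{proof}
Write $a=a_{s-1}$. Let $k(t)\ge M-d$ be a Lipschitz level with $k(t_1)\ge M$, and put
$$v=(h-k)^+=g+p,\qquad g=(\min\{h,a\}-k)^+,\qquad p=(h-\max\{k,a\})^+.$$
In $B_{2r}$ we have $0\le v\le d$, and $v\to0$ uniformly as $t\to t_1$.

We apply Lemma \ref{energy} with $\chi$ supported in $\overline{B_r}$, and split $\ph_i(h)-\ph_i(k)$ into its positive and negative parts. By \eqref{disj} and \eqref{ker}, the negative parts contribute at least $\cS\int v\chi$. For the positive parts, the pairs of points that are not both in $B_{2r}$ contribute at least $-C\cT\int v\chi$. Inside $B_{2r}$ the positive part equals $p$ for $i=s$, equals $g$ for $i=s-1$, and vanishes for every other $i$.

Now rescale $x$ by $r$, and divide $h$, the levels, $\cS$ and $\cT$ by $d$. Time is not rescaled. We obtain $0\le v\le1$ in $B_2$ and
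\begin{equation}\label{basic}
\frac12\frac d{dt}\int v^2\chi+D_{s-1}^{B_2}(g,v\chi)+D_s^{B_2}(p,v\chi)\le(C\cT-\cS-k')\int v\chi.
\end{equation}
On $B_2\times B_2$ the rescaled kernels $K_s$ and $K_{s-1}$ are comparable to $\mu|x-y|^{-n-\alpha_s}$ and $\mu'|x-y|^{-n-\alpha_{s-1}}$. Here $\mu=r^{-\alpha_s}$ and $\mu'=r^{-\alpha_{s-1}}$, except that the coefficient of a latent interval is zero. If $M-d\ge a$, then $g\equiv0$ and we put $\mu'=0$. The hypotheses and the definition of $\cT$ give
\begin{equation}\label{hyp}
\int\cT\,dt\le\eps_0,\qquad\mu'(t_2-t_1)\le\eps_0,\qquad\mu\|p\|_{L^1(B_2)}\le C\cT.
\end{equation}
No constant below depends on $\mu$, $\mu'$ or $\eps_0$.

Let $q=2+\ua/n$, so that $H^{\alpha_i/2}\subset L^q$ on balls for every $i\in\cP$, and let $\sigma=\frac12-\frac1q$. For $m\ge0$ let $U_m$ be the ball of radius $\frac12+2^{-m-1}$. Choose cutoffs with $\one_{U_{m+1}}\le\xi_m\le\one_{U_m}$ and $|\nabla\xi_m|\le2^{m+2}$. We define levels $k_m$, with the associated functions $v_m,g_m,p_m$, recursively by
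\begin{align*}
k_m(t)&:=M-\min\Big\{1,\int_{t_1}^t\cS\Big\}+\frac{1-2^{-m}}4+\int_{t_1}^tF_m,\\
F_m&:=C_1\Big(\cT+\sum_{0\le i<m}2^{(n+2)i}\mu\|p_i\|_{L^1(U_{i+1})}\Big).
\end{align*}
The universal constant $C_1$ is fixed in Step 2. The levels increase with $m$, and $k_m'+\cS\ge F_m\ge0$. We set
\begin{gather*}
X_m:=\sup_t|\{v_m(\cdot,t)>0\}\cap U_m|,\qquad G_m(t):=\{g_m(\cdot,t)>0\}\cap U_m,\\
Z_m:=\mu'\int|G_m|\,dt,\qquad W_m:=Z_m+\eps_0X_m^{1+\sigma}.
\end{gather*}
By \eqref{hyp}, $W_m\le C\eps_0$ for all $m$.

\medskip\noindent\emph{Step 1: an estimate for $p_m$ in $L^1$ of time.}
Let $\vartheta=1/(1+2\sigma)$, and fix an integer $\nu\ge n+2$ with $\nu\vartheta\le\nu-2$. Write $p=p_m$, $\xi=\xi_m$ and $\eta=\xi^\nu$. Let $\cN(t)$ be the $H^{\alpha_s/2}(B_2)$ seminorm of $p\eta$. We claim that
\begin{equation}\label{P}
P_m:=\int\mu\,\cN\,dt\le C^{m+1}\eps_0X_m^{\frac12+\sigma}.
\end{equation}
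If $\mu=0$ we put $P_m=0$ and there is nothing to prove.

Let $e(t)=\|p\eta\|_{L^2}$. Since $p\eta$ is supported in $\overline{B_1}$, the inequalities of Sobolev and H\"older give
\begin{equation}\label{sob}
\|p\eta\|_{L^q}\le C\cN,\qquad e\le CX_m^\sigma\cN,\qquad\|p\eta\|_{L^1}\le X_m^{1/2}e.
\end{equation}
We use \eqref{basic} with $k=\max\{k_m,a\}$ and $\chi=\eta^2$. For this level $v=p$, $g=0$ and $k'+\cS\ge0$. As in \cite{ACM}, we write
$$\delta p\,\delta(p\eta^2)=(\delta(p\eta))^2-p(x)p(y)(\delta\eta)^2.$$
If $\xi(x)\ge\xi(y)$, then
$$(\delta\eta)^2\le\nu^2\xi(x)^{2\nu-2}(\delta\xi)^2\le C^{m+1}\eta(x)\big(\xi(y)^{\nu-2}|x-y|^2+|x-y|^\nu\big).$$
On $B_4$ the function $|z|^{2-n-\alpha_s}$ is integrable and $|z|^{\nu-n-\alpha_s}$ is bounded. By symmetry, Young's convolution inequality, \eqref{hyp} and \eqref{sob}, we get
$$\frac12(e^2)'+c\mu\cN^2\le C^{m+1}e\,\Big(\mu\|p\xi^{\nu-2}\|_{L^2}+X_m^{1/2}\cT\Big).$$
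Since $\xi^{\nu-2}\le\eta^\vartheta$ and $\frac12=\frac\vartheta q+1-\vartheta$, we also have
$$\mu\|p\xi^{\nu-2}\|_{L^2}\le\mu\|p\eta\|_{L^q}^\vartheta\|p\|_{L^1(B_2)}^{1-\vartheta}\le C(\mu\cN)^\vartheta\cT^{1-\vartheta}.$$

Divide the differential inequality by $(e^2+\eps)^{1/2}$ and integrate in time. The derivative term has a nonnegative integral, because $e\to0$ as $t\to t_1$. Let $\eps\to0$. Where $e>0$ we have $\cN^2/e\ge cX_m^{-\sigma}\cN$ by \eqref{sob}, and where $e=0$ we have $\cN=0$. Hence
$$P_m\le C^{m+1}X_m^\sigma\big(P_m^\vartheta\eps_0^{1-\vartheta}+\eps_0X_m^{1/2}\big).$$
Now $P_m$ is finite by the definition of a weak solution, and $\sigma/(1-\vartheta)=\frac12+\sigma$. This proves \eqref{P}.

\medskip\noindent\emph{Step 2: the energy of $v_m$.}
We use \eqref{basic} with $k=k_m$ and $\chi=\zeta^2$, where $\zeta=\xi_{m+2}$. We drop the index from $v,g,p$ and put $U=U_{m+1}$.

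Consider first the pairs with $x\in U_{m+2}$ and $y\in B_2\setminus U$. Divide $B_2\setminus U$ into $B_2\setminus U_1$ and the rings $U_{i+1}\setminus U_{i+2}$, $0\le i<m$. On the $i$-th ring $|x-y|\ge2^{-i-4}$ and $p\le p_i$. So we can fix $C_1$ such that
$$C\cT+\int_{B_2\setminus U}p(y)K_s(x,y,t)\,dy\le F_m\le k_m'+\cS,$$
where $C$ is the constant in \eqref{basic}. Thus the motion of the level absorbs the whole tail of $p$. The contribution of the same pairs to $D_{s-1}^{B_2}$ is at least $-C^{m+1}\mu'|G_m|$. Indeed, at each time either $g\equiv0$ or $\{g>0\}=\{v>0\}$.

Next consider pairs in $U\times U$. The functions $g$ and $p$ are nondecreasing functions of $h$, so $\delta g\,\delta v\ge(\delta g)^2$ and $\delta p\,\delta v\ge0$. Using $0\le v\le1$, we find
\begin{align*}
\delta g\,\delta(v\zeta^2)&\ge\bar\zeta^{\,2}(\delta g)^2-2\bar\zeta\,|\delta g||\delta\zeta|\ge\tfrac14(\delta(g\zeta))^2-3(\delta\zeta)^2\one_{\{\bar g>0\}},\\
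\delta p\,\delta(v\zeta^2)&\ge-2|\delta p||\delta\zeta|\one_{\{\bar v>0\}}.
\end{align*}
On $U$ we have $p=p\eta$. The Sobolev and Cauchy--Schwarz inequalities therefore give
$$D_{s-1}^U(g,v\zeta^2)\ge c\mu'\|g\zeta\|_{L^q}^2-C^{m+1}\mu'|G_m|,\qquad D_s^U(p,v\zeta^2)\ge-C^{m+1}\mu\,\cN X_m^{1/2}.$$
Integrating in time and using \eqref{P}, we arrive at
\begin{equation}\label{en}
\sup_t\int v_m^2\zeta^2\,dx+\mu'\int\|g_m\zeta\|_{L^q}^2\,dt\le C^{m+1}W_m.
\end{equation}

\medskip\noindent\emph{Step 3: iteration.}
We have $\zeta=1$ on $U_{m+3}$ and $k_{m+3}-k_m\ge2^{-m-3}$. So $v_m\ge2^{-m-3}$ where $v_{m+3}>0$, and $g_m\ge2^{-m-3}$ on $G_{m+3}$. Moreover $|G_{m+3}|\le X_{m+3}^{2\sigma}|G_{m+3}|^{2/q}$. Hence \eqref{en} yields
$$X_{m+3}\le C^{m+1}W_m,\qquad Z_{m+3}\le C^{m+1}W_m^{1+2\sigma},\qquad W_{m+3}\le C^{m+1}W_m^{1+\sigma}.$$
Recall that $W_0,W_1,W_2\le C\eps_0$. Given any $\Gamma>1$, the usual induction shows that $W_m\le\Gamma^{-m}$ for all $m$, provided that $\eps_0$ is small in terms of $\Gamma$.

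It remains to check that the levels have not drifted too far. By \eqref{P} and \eqref{sob},
$$\int_{t_1}^{t_2}F_m\,dt\le\eps_0\Big(C+\sum_{i\ge0}C^{i+1}X_i^{1/2}\Big).$$
Fix a universal $\Gamma$ so large that this series has a universal bound, and then fix $\eps_0$ so small that the right side is at most $\frac14$. Then $k_m\le M-\min\{1,\int_{t_1}^t\cS\}+\frac12$ for all $m$, while $X_m\to0$. This is the assertion.
\end{proof}

\section{Oscillation decay}\label{decay}

Let $j$ be a phase that is not a valley. Replacing $h$ by $-h$ if necessary, we assume in this section and the next that
\begin{equation}\label{side}
\alpha_i\le\alpha_j\qquad\text{for all }i>j.
\end{equation}
The shape of our cylinders depends on the lowest interval present. For $M_-\in[a_0,a_j)$ let $b\le j$ be the index with $a_{b-1}\le M_-<a_b$. Put
$$J:=\begin{cases}b+1&\text{if }b<j\text{ and }\alpha_{b+1}>\alpha_j,\\ j&\text{otherwise,}\end{cases}\qquad\qquad\alpha:=\alpha_J.$$
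Then $J$ is a phase, $\alpha\ge\alpha_j$, and $\alpha\ge\alpha_{b+1}$ whenever $b<j$. We also put $\kappa:=6/\ua$.

\begin{thm}\label{alt}
There are universal $c_*,c_0\in(0,\frac14)$ with the following property. Let $0<\omega\le\ell$, $\lambda:=(c_*\omega)^{1/\ua}$ and $R\le\lambda$. Suppose that a bounded weak solution satisfies
$$a_0\le M_-\le h\le M_+\le a_N\quad\text{in }Q_R^\alpha\subset Q,\qquad\ph_j(M_+)-\ph_j(M_-)\ge\omega.$$
Then at least one of the following holds:
\begin{itemize}
\item[(i)] either $h\le M_+-c_0\omega$ in $Q^\alpha_{\lambda^2R}$, or $h\ge M_-+c_0\omega$ in $Q^\alpha_{\lambda^2R}$;
\item[(ii)] $h\le M_+-c_0\omega$ in $Q^\alpha_{R^\kappa}$.
\end{itemize}
If in addition $h\ge a_{j-1}$ in $B_{R^{1/\kappa}}\times(-R^\alpha,0)$, then (i) holds.
\end{thm}

\begin{proof}
Let $r=\lambda R\le R/2$. We use Lemma \ref{mlemma} on the interval $(-\tau r^\alpha,0)$. The small universal constant $\tau$ is chosen first, and $c_*$ last. Note that $R^{-\alpha}\le c_*\omega\,r^{-\alpha}$, that $M_+\ge a_{j-1}+\omega$, and that $M_-\le a_j-\omega$. Consider any depth $d\in[c_*\omega,\omega/4]$.

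\emph{The lemma always applies at the level $M_+$.} Since $M_+-d>a_{j-1}$, only indices $i\ge j$ enter $\cT$ and hypothesis (b). Their orders are at most $\alpha$, by \eqref{side}. The numerators in $\cT$ are at most $d$ in $B_R$ and at most $1$ elsewhere. So
$$\cT\le C(dr^{-\alpha}+R^{-\alpha})\le Cdr^{-\alpha},$$
and (a) and (b) hold if $\tau$ is small.

\emph{The lemma applies at the level $M_-$ if the lower phases have a small tail.} Put
$$\cC(t):=\sum_{i\in\cP,\ i<j}\ \int_{B_1}\frac{a_i-\ph_i(h(y,t))}{(r+|y|)^{n+\alpha_i}}\,dy,$$
and consider the solution $-h$ with the upper bound $-M_-$. Since $M_-+d<a_j$, only indices $i\le j$ enter its tail, which is therefore at most $\cC+Cdr^{-\alpha}$. Hypothesis (b) concerns the interval $I_{b+1}$, and is relevant only if $M_-+d>a_b$. In that case $b<j$, so $\alpha_{b+1}\le\alpha$ and (b) holds. We can now fix $\tau$ so that the lemma applies to $-h$ whenever
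\begin{equation}\label{smallC}
\int_{-\tau r^\alpha}^0\cC\,dt\le\frac{\eps_0d}2.
\end{equation}

The interval $[\ph_J(M_-),\ph_J(M_+)]$ has length at least $\omega$; if $J\ne j$, it is all of $I_J$. Let $\theta$ be its midpoint. At each time, $h\le\theta$ on half of $B_r$ or $h\ge\theta$ on half of $B_r$. In the first case the sink of $h$ is at least $c\omega r^{-\alpha}$, for every $d\le\omega/4$. In the second case the same is true of the sink of $-h$. One of the two cases occurs for at least half of the times in $(-\tau r^\alpha,-\frac12\tau r^\alpha)$. The integral of the corresponding sink over this interval is then at least $d_1:=c_1\omega$, with a universal $c_1\le\frac14$.

If this is the sink of $h$, we apply the lemma to $h$ with $d=d_1$. If it is the sink of $-h$ and \eqref{smallC} holds with $d=d_1$, we apply the lemma to $-h$. We obtain $h\le M_+-d_1/2$, or $h\ge M_-+d_1/2$, in $B_{r/2}\times(-\frac12\tau r^\alpha,0)$. For small $c_*$ this cylinder contains $Q^\alpha_{\lambda r}$, which gives (i).

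It remains to consider the case in which \eqref{smallC} fails with $d=d_1$. Because $\ph_i(M_+-d)=a_i$ for $i<j$, the sink of $h$ satisfies $\cS\ge\cC/\Lambda$ for every $d\le\omega/4$. Moreover $\cC\le Cr^{-2}$. Hence there is a universal $c_2>0$ such that
$$\int_{-\tau r^\alpha}^t\cS\ge d_2:=\frac{\eps_0d_1}{4\Lambda}\qquad\text{for }-c_2\omega r^2<t<0.$$
We take $c_*$ so small that $c_*\omega\le d_2$ and $c_*\le c_2$. The lemma with $d=d_2$ gives $h\le M_+-d_2/2$ in $B_{r/2}\times(-c_2\omega r^2,0)$. Since $r\ge R^2$ and $R^2\le c_*\omega$, we have $R^\kappa\le r/2$ and $R^{\kappa\alpha}\le R^6\le c_2\omega r^2$. This is (ii).

Finally, if $h\ge a_{j-1}$ in $B_{R^{1/\kappa}}\times(-R^\alpha,0)$, then $\cC\le CR^{-2/\kappa}\le CR^{-\alpha}\le Cc_*\omega r^{-\alpha}$. For small $c_*$ this implies \eqref{smallC} with $d=d_1$, and so (i) holds.
\end{proof}

\section{Continuity}\label{cont}

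In alternative (ii) a fast phase may act only at the last moment, and the radius has to be raised to a power. To obtain a logarithmic modulus we show that this happens only a bounded number of times while the oscillation is halved.

\begin{prop}\label{half}
Assume \eqref{side}. Let $Q_R\subset Q$ with $R\le\frac12$, and let $0<\omega\le\ell/4$. Suppose that $\omega=\ell/4$ or that $\osc_{Q_R}\ph_j(h)\le2\omega$. Then there is a radius $\rho<R$ such that
$$\osc_{Q_\rho}\ph_j(h)\le\omega,\qquad|\log\rho|\le C\big(|\log R|+\omega^{-2}\big).$$
\end{prop}

\begin{proof}
Start with $M_-=\inf_{Q_R}h$, $M_+=\sup_{Q_R}h$ and the radius $(\lambda R)^\kappa$. As long as $\ph_j(M_+)-\ph_j(M_-)\ge\omega$, apply Theorem \ref{alt}, using (i) whenever it holds, and update the bounds and the radius. When the index $b$ changes, the exponent $\alpha$ may change to some $\alpha'$. We then also replace the current radius $\rho$ by $\rho^\kappa$, noting that $Q^{\alpha'}_{\rho^\kappa}\subset Q^\alpha_\rho$. Since $b$ is nondecreasing, this happens at most $N$ times. Each step lowers $M_+-M_-$ by $c_0\omega$, so there are at most $1/(c_0\omega)$ steps.

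We claim that (ii) is used at most $C$ times. This is clear if $\omega=\ell/4$. Otherwise $\ph_j(M_+)-\ph_j(M_-)\le2\omega<\ell$ throughout the process. While $b<j$ we have $\ph_j(M_-)=a_{j-1}$, and therefore
$$a_{j-1}+\omega\le M_+\le a_{j-1}+2\omega.$$
Each use of (ii) lowers $M_+$ by $c_0\omega$, so there are at most $1+1/c_0$ uses with $b<j$. Once $b=j$, we have $h\ge a_{j-1}$ in the current cylinder. After one more use of (ii), the last statement of Theorem \ref{alt} applies at every later step. The claim follows.

So the radius is multiplied by $\lambda^2$ at most $C/\omega$ times, and is raised to the power $\kappa$ at most $C$ times. The final radius $\rho_*$ satisfies $|\log\rho_*|\le C(|\log R|+\omega^{-1}|\log\lambda|)$. Since $|\log\lambda|\le C/\omega$ and $Q_{\rho_*^2}\subset Q^\alpha_{\rho_*}$, we may take $\rho=\rho_*^2$.
\end{proof}

We can now prove the first main result.

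\begin{thm}\label{main}
Let $n\ge1$, and let $h$ be a bounded weak solution of \eqref{eq} with kernels satisfying \eqref{ker}. If the phase $j$ is not a valley, then $\ph_j(h)$ has a continuous representative in $Q$. There are universal $C,\gamma>0$ such that
$$\osc_{Q_\rho(x_0,t_0)}\ph_j(h)\le C\left(\frac{|\log R|}{|\log\rho|}\right)^\gamma\qquad\text{whenever }0<\rho\le R\le\tfrac12\text{ and }Q_R(x_0,t_0)\subset Q.$$
If there is no valley, the temperature is continuous with a logarithmic modulus. This applies in particular to \eqref{two}, for any two orders in $(0,2)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{half} successively with $\omega=2^{-k-2}\ell$, $k=0,1,2,\dots$. We obtain radii $\rho_k$ with $\osc_{Q_{\rho_k}}\ph_j(h)\le2^{-k}$ and $|\log\rho_k|\le C(|\log\rho_{k-1}|+4^k)$, where $\rho_{-1}=R$. Hence $|\log\rho_k|\le C_2^{k+1}|\log R|$ for a universal $C_2>1$, and the estimate follows with $\gamma=\log2/\log C_2$. It holds uniformly for vertices in compact subsets of $Q$, which gives a continuous representative.
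\end{proof}

\begin{remark}
The kernels are only measurable, so they may depend on the solution. The theorem thus covers conductivities and specific heats that vary with the temperature inside each phase, between positive constants. It also covers transitions without latent heat, such as $u_t=L_+u^+-L_-u^-$.
\end{remark}

\section{Discontinuity}\label{disc}

The second main result shows that the hypothesis of Theorem \ref{main} is necessary, however small the differences between the orders may be.

\begin{thm}\label{counter}
Let the intervals and the orders be given. Suppose that the phase $j$ is a valley and that $n>\alpha_j$. Then there are kernels satisfying \eqref{ker} for some $\Lambda$, and a bounded weak solution $h$ in $B_1\times(-1,1)$, with the following properties. For $t<0$, the enthalpy and all the $\ph_i(h)$ are smooth. For $0\le t<1$, the function $\ph_j(h(\cdot,t))$ is smooth away from $x=0$, homogeneous of degree zero, and takes every value in $I_j$.
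\end{thm}

\begin{proof}
We first write down $h$ and then correct the kernels. Constants in this proof may depend on the functions chosen, but not on $x$, $t$ or $m$.

Let $\alpha=\alpha_j$, and let $i_-<j<i_+$ be the indices nearest to $j$ whose orders exceed $\alpha$. Put $\gamma_\pm=\alpha_{i_\pm}-\alpha>0$, $A=a_{i_-}$ and $B=a_{i_+-1}$. Let $\Theta$ be smooth and nondecreasing, with $\Theta=A$ on $(-\infty,-\frac14]$ and $\Theta=B$ on $[\frac14,\infty)$, and such that every $\ph_i\circ\Theta$ is smooth. A sum of smooth steps, one for each interval, will do. Let $\psi$ and $\chi$ be smooth with
$$\one_{[1/2,\infty)}\le\psi\le\one_{(1/4,\infty)},\qquad\one_{B_{100}}\le\chi\le\one_{B_{200}}.$$
With $t^-=\max\{-t,0\}$, define
$$\varrho=\big(|x|^2+(t^-)^{2/\alpha}\big)^{1/2},\qquad w_\pm=\eps\,\chi(x)\,\varrho^{\gamma_\pm}\,\psi(\pm x_1/\varrho),\qquad h=\Theta(x_1/\varrho)+w_+-w_-.$$
For a small fixed $\eps>0$ we have $\ph_{i_+}(h)=B+w_+$ and $\ph_{i_-}(h)=A-w_-$. For $i_-<i<i_+$ we have $\ph_i(h)=\ph_i(\Theta(x_1/\varrho))$, and the remaining $\ph_i(h)$ are constant. So $h$ behaves as stated.

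\medskip\noindent\emph{The error.}
Let $L_i^0$ be the operator with kernel $K_i^0=|x-y|^{-n-\alpha_i}$, and let $\gamma_i=(\alpha_i-\alpha)^+$. Up to a constant, $\ph_i(h)$ is a bounded function $w$ with $|\nabla^kw|\le C\varrho^{\gamma_i-k}$ for $k=0,1,2$. Use Taylor's formula where $|x-y|<\varrho(x,t)/2$, and $|\delta w|\le C\min\{1,|x-y|^{\gamma_i}\}$ elsewhere. Since $\gamma_i<\alpha_i$ for $i\in\cP$, this gives
\begin{equation}\label{err}
|L_i^0\ph_i(h)|+\int(\delta\ph_i(h))^2K_i^0\,dy\le C\varrho^{\gamma_i-\alpha_i}\le C\varrho^{-\alpha}\qquad\text{where }0<\varrho<10.
\end{equation}
Also $|\varrho_t|\le C\varrho^{1-\alpha}$, so $|h_t|\le C\varrho^{-\alpha}$ there. Hence
$$f:=h_t-\sum_{i\in\cP}L_i^0\ph_i(h)\qquad\text{satisfies}\qquad|f|\le C\varrho^{-\alpha}\le C|x|^{-\alpha}.$$
The last function is locally integrable, because $n>\alpha$. By \eqref{err}, $h$ lies in the energy class of \S\ref{prel}. The formula for $f$ also holds in the sense of distributions. Indeed, $h$ is absolutely continuous in $t$ for $x\ne0$, and the identity $\int\ph_i(h)L_i^0\zeta\,dx=\int\zeta L_i^0\ph_i(h)\,dx$ passes from $t<0$ to $t\ge0$ by dominated convergence.

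\medskip\noindent\emph{The correction.}
We supply $f^+$ through the phase $i_+$, passing heat from each scale to the next smaller one. Let $r_m=10^{-m}$ and
$$S_m(t)=\{x:r_{m+1}\le\varrho<r_m\},\qquad H_m=B_{r_m/10}\big(\tfrac12r_me_1\big).$$
For $m\ge-1$ let
$$E_m(t)=\int_{\{\varrho<r_m\}}f^+\,dx\le Cr_m^{n-\alpha}.$$
If $\{\varrho<r_m\}$ is nonempty at time $t$, then on $H_{m-1}$ we have $4r_m\le\varrho\le7r_m$ and $x_1/\varrho\ge\frac12$. In that case $H_{m-1}\subset S_{m-1}(t)$, and
$$w_+(y,t)-w_+(x,t)\ge\eps(4^{\gamma_+}-1)\,r_m^{\gamma_+}\qquad\text{for }x\in S_m(t),\ y\in H_{m-1}.$$
For these pairs, with $m\ge-1$, we define
$$K^+(x,y,t)=K^+(y,x,t):=\frac{f^+(x,t)+E_{m+1}(t)\,|H_m|^{-1}\one_{H_m}(x)}{|H_{m-1}|\,\big(w_+(y,t)-w_+(x,t)\big)},$$
and we put $K^+=0$ for all other pairs. The numerator is at most $Cr_m^{-\alpha}$, and $|x-y|\le7r_m$. Therefore
$$0\le K^+\le Cr_m^{-n-\alpha-\gamma_+}\le C|x-y|^{-n-\alpha_{i_+}}.$$

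The integral of the numerator over $S_m(t)$ is $E_m(t)$. So a point $x\in S_m(t)$ receives the numerator from $H_{m-1}$, and gives $E_{m+1}(t)|H_m|^{-1}\one_{H_m}(x)$ to $S_{m+1}(t)$. In other words,
$$\int\big(w_+(y,t)-w_+(x,t)\big)K^+(x,y,t)\,dy=f^+(x,t)\qquad\text{where }0<\varrho<10.$$
The integral of the absolute value of the integrand is at most $C\varrho^{-\alpha}$, so this identity also holds weakly.

The same construction with $f^-$, $w_-$ and $-e_1$ gives a kernel $K^-$. Add $K^\pm$ to $K^0_{i_\pm}$, and keep the other kernels $K_i^0$. Then \eqref{ker} holds for some $\Lambda$, and the right side of \eqref{eq} changes by $f^+-f^-=f$. Thus $h$ is a weak solution in $B_1\times(-1,1)$.
\end{proof}

A finite sequence has no valley exactly when it is unimodal, that is, nondecreasing up to some index and nonincreasing from there on. Theorems \ref{main} and \ref{counter} therefore give the following.

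\begin{cor}
Let $n\ge2$. The temperature of every bounded weak solution of \eqref{eq} is continuous, for every $\Lambda$ and all kernels satisfying \eqref{ker}, if and only if the sequence $(\alpha_i)_{i\in\cP}$ is unimodal.
\end{cor}

\begin{remark}
In a deep valley, jumps occur even for fractional Laplacians. Take three phases with kernels $K_i^0$ of orders $\alpha',\alpha,\alpha'$, no latent heat, and middle phase $[-1,1]$. Assume that $\gamma:=\alpha'-\alpha>1$. The operator of order $\alpha$ maps $\sign x_1$ to a negative multiple of $|x_1|^{-\alpha}\sign x_1$. The operator of order $\alpha'$ maps $|x_1|^\gamma\sign x_1$ to a positive multiple of the same function, because the second differences in $x_1$ are positive at points with $x_1>0$. So for one value of $c>0$, the function $h=(1+c|x_1|^\gamma)\sign x_1$ is a stationary solution. It is locally bounded and jumps across a hyperplane.
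\end{remark}

\section{Appendix}\label{App}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $\cG$ be the class of nondecreasing functions $g$ on $[a_0,a_N]$, with primitive $G$, such that
\begin{equation}\label{ent}
\iint G(h)\,\zeta_t\ge\sum_i\int D_i(\ph_i(h),g(h)\zeta)\,dt
\end{equation}
for all Lipschitz $\zeta\ge0$ with compact support in $Q$. By \eqref{weak}, $\cG$ contains the constants. By \eqref{split} and Fatou's lemma, it is closed under bounded pointwise limits.

We claim that, for each $j$, the class $\cG$ contains every Lipschitz nondecreasing $g$ with $g=0$ on $[a_0,a_{j-1}]$ and $g=1$ on $[a_j,a_N]$. We treat the intervals one at a time, in order of decreasing $\alpha_j$, so that the latent intervals come last.

Let $I_j$ be the next interval. Let $[A,B]\supset I_j$ be the largest segment made of intervals not yet treated. We call an index \emph{lower}, \emph{middle} or \emph{upper} according as its interval lies below, inside or above $[A,B]$. All middle orders are at most $\alpha_j$. Either $A=a_0$, or $A$ is the right endpoint of a treated interval. In both cases $\one_{\{s\ge A\}}\in\cG$. Likewise $\one_{\{s>B\}}\in\cG$. Put
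\begin{align*}
n_A(x,t)&=\one_{\{h(x,t)\ge A\}}\sum_{\rm lower}\int\big(a_i-\ph_i(h(y,t))\big)K_i\,dy,\\
n_B(x,t)&=\one_{\{h(x,t)\le B\}}\sum_{\rm upper}\int\big(\ph_i(h(y,t))-a_{i-1}\big)K_i\,dy.
\end{align*}
Write \eqref{ent} for these two step functions and a test function $\psi\ge0$. Using \eqref{disj} and discarding nonnegative terms, we get
\begin{align*}
\iint(h-A)^+\psi_t&\ge\iint n_A\psi+\sum_{\rm middle,\ upper}\int D_i(\ph_i(h),\psi)\,dt,\\
\iint(h-B)^+\psi_t&\ge\iint n_B\psi+\sum_{\rm upper}\int D_i(\ph_i(h),\psi)\,dt.
\end{align*}
In particular, $n_A$ and $n_B$ are locally integrable in $Q$.

Let $0\le\psi\le\zeta$ be test functions. Add the first inequality for $\psi$ to the second for $\zeta-\psi$. With $\hat h=\min\{\max\{h,A\},B\}$, the result is
\begin{equation}\label{sum}
\begin{split}
\iint\big(\hat h\,\psi_t+(h-B)^+\zeta_t\big)\ge{}&\iint\big(n_A\psi+n_B(\zeta-\psi)\big)\\
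&+\sum_{\rm middle}\int D_i(\ph_i(h),\psi)\,dt+\sum_{\rm upper}\int D_i(\ph_i(h),\zeta)\,dt.
\end{split}
\end{equation}
Here $\psi$ enters only forms of order at most $\alpha_j$.

We now take $\psi=g(h)\zeta=g(\ph_j(h))\zeta$. If $j\in\cP$, then $\psi\in L^2(0,T;H^{\alpha_j/2}(\R^n))$. If $j\notin\cP$, all middle kernels vanish. To justify this choice, replace $\psi$ by $\psi^\tau(t)=\frac1\tau\int_t^{t+\tau}\psi$ and $\zeta$ by $\zeta^\tau$, and mollify both in $x$. These operations preserve $0\le\psi\le\zeta$. Remove the mollification, and then let $\tau\to0$. The right side of \eqref{sum} converges to its value at $(\psi,\zeta)$. Since $\psi$ vanishes on $\{h<A\}$ and $\zeta-\psi$ vanishes on $\{h>B\}$, this value equals $\sum_i\int D_i(\ph_i(h),\psi)\,dt$, by \eqref{disj}.

On the left side, $g(h)=g(\hat h)$ and the convexity of $G$ give
$$\iint\hat h\,\psi^\tau_t=\iint\frac{\hat h(t-\tau)-\hat h(t)}\tau\,g(\hat h(t))\,\zeta\le\iint\frac{G(\hat h(t-\tau))-G(\hat h(t))}\tau\,\zeta.$$
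The last expression tends to $\iint G(\hat h)\zeta_t$. Since $G(\hat h)+(h-B)^+=G(h)$, we obtain \eqref{ent}, and the claim is proved.

It follows that $\one_{\{s>\lambda\}}\in\cG$ for every $\lambda\in\R$. Use \eqref{ent} for this function, with $G(s)=(s-\lambda)^+$ and
$$\zeta=\chi(x)\,\theta(t)\,\min\{(\lambda-k(t))^+/\eps,\,1\},\qquad0\le\theta\in C_c^\infty(0,T).$$
Integrate over $\lambda$ and let $\eps\to0$, using \eqref{split} and Fatou's lemma once more. We get
$$\iint\Big(\frac12v^2\theta'-k'v\,\theta\Big)\chi\,dx\,dt\ge\sum_i\int\theta\,D_i(\ph_i(h),v\chi)\,dt,$$
which is the lemma.
\end{proof}

\end{document}
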